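\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\allowdisplaybreaks

\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor} \DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone} \DeclareMathOperator{\id}{id}
\DeclareMathOperator{\RHom}{RHom} \DeclareMathOperator{\diag}{diag}

\newcommand{\op}{\mathrm{op}}
\newcommand{\kk}{\Bbbk}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\td}{\tilde\delta}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Twisted Calabi-Yau Ore extensions]{Twisted Calabi-Yau Ore extensions: criteria and Nakayama automorphisms}
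\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E=A[x;\sigma,\delta]$ be an Ore extension, where $\sigma$ is an arbitrary endomorphism. We characterize the pairs $(A,\sigma)$ for which $E$ is twisted Calabi-Yau for every $\delta$, and give a closed formula for the Nakayama automorphism of $E$. When $A$ is twisted Calabi-Yau, $E$ is twisted Calabi-Yau if and only if $\sigma$ is bijective. When $A$ is homologically smooth and $\sigma$ is bijective, Van den Bergh duality descends from $E$ to $A$. Several natural strengthenings of these results are disproved.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Twisted Calabi-Yau algebras satisfy a Poincar\'e duality between Hochschild homology and cohomology \cite{VdB}, in which the Nakayama automorphism plays the role of the orientation character. The connected graded ones are the Artin-Schelter regular algebras \cite{RRZ}. Many examples come from the following theorem of Liu, Wang and Wu \cite[Theorem 3.3]{LWW}. If $A$ is $\nu$-twisted Calabi-Yau of dimension $d$ and $\sigma$ is an automorphism, then $E=A[x;\sigma,\delta]$ is twisted Calabi-Yau of dimension $d+1$, with a Nakayama automorphism that restricts to $\sigma^{-1}\nu$ on $A$ and sends $x$ to $ux+b$ for some $u\in A^\times$, $b\in A$.

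The elements $u$ and $b$ have since been found in a number of cases. Goodman and Kr\"ahmer treated $\sigma=\nu$, $\delta=0$ \cite{GK}. For graded extensions, $u$ is the homological determinant of $\sigma$ if $A$ is Artin-Schelter regular and either Koszul \cite{ZVZ}, or noetherian and generated in degree one \cite{SZL}. Both elements were computed by Liu and Ma for polynomial algebras \cite{LM}, and by Shen and Guo for graded extensions of Koszul Artin-Schelter regular algebras \cite{SG}; see \cite{CSW} for double Ore extensions of the latter. The case $\sigma=\id$ belongs to the theory of smash products \cite{Fa,LeM,Zhu}. There Le Meur described the Nakayama automorphism, and proved that Van den Bergh duality descends to a homologically smooth coefficient algebra \cite{LeM}.

Three questions remain in general. What are $u$ and $b$? Must $\sigma$ be bijective? Is there a converse? We answer them without graded, Koszul or noetherian hypotheses. All algebras are nonzero and projective over a commutative base ring $\kk$. The main tool is a pair of filtrations on the complex computing $H^*(E,E\otimes E)$, one for each tensor factor. They lead to the following characterization (Theorem \ref{thm:criterion}).

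\begin{thm}\label{Thm1}
Let $\sigma$ be an endomorphism of an algebra $A$. The following are equivalent.
\begin{enumerate}
\item $A$ is homologically smooth, $H^i(A,{}^\sigma\!A\otimes A)=0$ for $i\ne d$, and the bimodule $V=H^d(A,{}^\sigma\!A\otimes A)$ is invertible.
\item $A[x;\sigma]$ has Van den Bergh duality of dimension $d+1$.
\item $A[x;\sigma,\delta]$ has Van den Bergh duality of dimension $d+1$ for every $\delta$.
\item $A$ is homologically smooth, $\sigma$ is a homological epimorphism, and $A[x;\sigma,\delta]$ has Van den Bergh duality of dimension $d+1$ for some $\delta$.
\end{enumerate}
In this case, all the algebras $A[x;\sigma,\delta]$ are twisted Calabi-Yau if and only if $V$ is free of rank one as a left module.
\end{thm}

For a fixed $\delta$ we prove the following (Theorem \ref{thm:two}).

\begin{thm}\label{Thm2}
Let $A$ be homologically smooth and $E=A[x;\sigma,\delta]$. Any two of the following conditions imply the third.
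\begin{enumerate}
\item[(a)] $\sigma$ is bijective.
\item[(b)] $A$ has Van den Bergh duality.
\item[(c)] $E$ has Van den Bergh duality.
\end{enumerate}
If $A$ is twisted Calabi-Yau, then $E$ is twisted Calabi-Yau if and only if $\sigma$ is bijective.
\end{thm}

The Nakayama automorphism is determined in Theorem \ref{thm:nakayama}, which also covers non-bijective $\sigma$. In the setting of \cite{LWW} it reads as follows. Let $f\colon A^{\otimes d}\to A\otimes A$ be a cocycle representing $1\in A^\nu\cong H^d(A,A\otimes A)$, and let $\sum_i c_i\otimes p_i\in A^\nu\otimes A^{\otimes d}$ be a fundamental cycle dual to $f$. These data do not depend on $\sigma$ or $\delta$.

\begin{thm}\label{Thm3}
Let $A$ be $\nu$-twisted Calabi-Yau of dimension $d$, let $\sigma$ be an automorphism, and put $\tau=\nu\sigma^{-1}$. Then $A[x;\sigma,\delta]$ has a Nakayama automorphism $\nu'$ with $\nu'|_A=\tau$ and
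\[
\nu'(x)=\sum_i\Big(f(\ts p_i)*(xc_i)+f(\td p_i)*c_i-\big((\delta\otimes\id)f(p_i)\big)*c_i\Big).
\]
Here $(a\otimes a')*e=a'e\tau(a)$, $\ts=\sigma^{\otimes d}$ and $\td=\sum_{j=1}^d\sigma^{\otimes j-1}\otimes\delta\otimes\id^{\otimes d-j}$.
\end{thm}

One might hope that (c) alone implies (a) and (b), or at least that $E$ has Van den Bergh duality exactly when $A[x;\sigma]$ does. We disprove both statements, with $A$ homologically smooth and $E$ Calabi-Yau. In particular, no condition on $(A,\sigma)$ alone decides the question for a single $\delta$, and we do not classify the exceptional $\delta$. We also show that smoothness is needed in Theorem \ref{Thm2}, and that the twisted Calabi-Yau property itself need not descend, even when $\sigma=\id$. It does descend, under the hypotheses of (4), if $A$ is a domain and $\sigma$ is injective.

Section \ref{sec:prelim} contains the definitions and two lemmas. The filtrations are constructed in Section \ref{sec:cohom}, and the three theorems are proved in Section \ref{sec:main}. In Section \ref{sec:app} we specialize the formula to Artin-Schelter regular algebras and give the counterexamples.

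\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted Calabi-Yau algebras}
We write $\otimes=\otimes_\kk$, $A^e=A\otimes A^{\op}$ and $H^i(A,-)=\Ext^i_{A^e}(A,-)$. Since algebras are projective over $\kk$, a projective bimodule is projective on each side. A superscript on the left or right of a module indicates that the action on that side is twisted. The groups $H^i(A,A\otimes A)$ are computed with the outer structure on $A\otimes A$. They are bimodules through the inner structure $a\cdot(m\otimes n)\cdot a'=ma'\otimes an$, and the same applies to $H^i(A,{}^\sigma\!A\otimes A)$. A \emph{finite resolution} is a bounded resolution by finitely generated projective bimodules. An algebra is \emph{homologically smooth} if it has one.

\begin{defn}
An algebra $A$ has \emph{Van den Bergh duality} of dimension $d$ if it is homologically smooth, $H^i(A,A\otimes A)=0$ for $i\neq d$, and $U=H^d(A,A\otimes A)$ is an invertible bimodule. It is \emph{$\nu$-twisted Calabi-Yau} if moreover $U\cong A^\nu$ for an automorphism $\nu$, called a \emph{Nakayama automorphism}. It is \emph{Calabi-Yau} if $U\cong A$.
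\end{defn}

An invertible bimodule has the form $A^\nu$ if and only if it is free of rank one as a left module.

\subsection{Notations}
The symbol $\simeq$ denotes an isomorphism in a derived category. If $A$ is homologically smooth with finite resolution $P\to A$, put
\[\omega=\Hom_{A^e}(P,A\otimes A).\]
This is a bounded complex of finitely generated projective bimodules. For a left module $L$ and a right module $L'$ there is a natural identification
\begin{equation}\label{eq:omega}
\Hom_{A^e}(P,L\otimes L')=L'\otimes_A\omega\otimes_AL.
\end{equation}

\begin{lem}\label{lem:dual}
Let $A$ be homologically smooth and let $B$ be an algebra.
\begin{enumerate}
\item If ${}_AX_B$ is finitely generated projective over $B$, then
\[\RHom_{A\otimes B^{\op}}(X,A\otimes B)\simeq\Hom_{B^{\op}}(X,B)\otimes_A\omega.\]
\item If ${}_BX_A$ is finitely generated projective over $B$, then
\[\RHom_{B\otimes A^{\op}}(X,B\otimes A)\simeq\omega\otimes_A\Hom_B(X,B).\]
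\end{enumerate}
\end{lem}
\begin{proof}
In (1), $P\otimes_AX$ is a projective resolution of $X$, and its dual is $\Hom_{A^e}(P,A\otimes\Hom_{B^{\op}}(X,B))$. Now apply \eqref{eq:omega}. Part (2) is symmetric.
\end{proof}

\subsection{Ore extensions}
Let $\sigma$ be an endomorphism and $\delta$ a $\sigma$-derivation of $A$. The algebra $E=A[x;\sigma,\delta]$ equals $\bigoplus_{j\ge0}Ax^j$, with $xa=\sigma(a)x+\delta(a)$. It is free as a left $A$-module, but it need not be flat as a right $A$-module. Put
\[M=A^\sigma,\qquad N={}^\sigma\!A,\qquad E_j=\textstyle\sum_{i\le j}Ax^i,\qquad E_{-1}=0.\]
Then $E_j/E_{j-1}$ is the $j$-th tensor power $M^j$ of $M$ over $A$.

Let $\eta\colon A\to N\otimes_AM={}^\sigma\!A^\sigma$ be the map $\sigma$, and let $\vep\colon M\Lo_AN\to A$ be the multiplication. One calls $\sigma$ a \emph{homological epimorphism} if $\vep$ is an isomorphism \cite{GL}. Every automorphism is one, and every homological epimorphism is a ring epimorphism. The composites $(\vep\otimes M)(M\otimes\eta)$ and $(N\otimes\vep)(\eta\otimes N)$ are identity maps. Therefore
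\begin{equation}\label{eq:triangle}
\begin{aligned}
M\Lo_A\cone(\eta)[1]&\simeq\cone(\vep)\Lo_AM,\\
\cone(\eta)\Lo_AN[1]&\simeq N\Lo_A\cone(\vep).
\end{aligned}
\end{equation}

The next lemma takes the place of faithful flatness on the right.

\begin{lem}\label{lem:descent}
Let $Z$ be a bounded complex of projective left $A$-modules.
\begin{enumerate}
\item If $E\otimes_AZ$ is acyclic, then so is $Z$.
\item Suppose that $Z$ and $E\otimes_AZ$ have cohomology only in degree $d$. If $H^d(E\otimes_AZ)$ is finitely generated projective over $E$, then $H^d(Z)$ is finitely generated projective over $A$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $E\otimes_AZ$ is homotopy equivalent to a complex concentrated in degree $d$, where $d$ is arbitrary in (1). Every projective left $A$-module $G$ is an $A$-module summand of an $E$-module. By adjunction, every chain map $Z\to G[-i]$ with $i<d$ is null-homotopic. If the lowest nonzero term $Z^i$ has $i<d$, the choice $G=Z^i$ shows that $Z^i\to Z^{i+1}$ is split injective, so $Z^i$ can be cancelled. We may thus assume that $Z$ lives in degrees $\geq d$. Taking $d$ large proves (1).

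In (2), $H^d(Z)$ now has a finite coresolution by projectives, so it is a summand of a free module $A^{(I)}$. The finitely generated submodule $E\otimes_AH^d(Z)$ of $E^{(I)}$ involves only finitely many coordinates. Hence so does $H^d(Z)$, and it is finitely generated.
\end{proof}

\section{Hochschild cohomology on Ore extensions by endomorphisms}\label{sec:cohom}

We start from the mapping cone used in \cite{GG,LWW}, written so that $\sigma^{-1}$ does not occur. The sequence of $E$-bimodules
\begin{equation}\label{eq:ses}
0\to E^\sigma\otimes_AE\xrightarrow{\ \rho\ }E\otimes_AE\to E\to0,\qquad\rho(e\otimes e')=ex\otimes e'-e\otimes xe',
\end{equation}
is exact. Indeed, both tensor products equal $\bigoplus_jE\otimes x^j$, and exactness follows by induction on the top degree in $j$.

Let $P\to A$ be any projective bimodule resolution. A \emph{lifting} of $(\sigma,\delta)$ is a pair of $\kk$-linear chain maps $\ts,\td\colon P\to P$ over $\sigma,\delta$ such that
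\begin{align*}
\ts(apa')&=\sigma(a)\ts(p)\sigma(a'),\\
\td(apa')&=\delta(a)pa'+\sigma(a)\td(p)a'+\sigma(a)\ts(p)\delta(a').
\end{align*}
On the bar resolution, the formulas in Theorem \ref{Thm3} define a lifting. If $\delta=0$, one may take $\td=0$.

\begin{lem}\label{lem:cone}
Liftings exist. For any lifting, let $\Gamma$ be the cone of
\begin{gather*}
\theta\colon\Hom_{A^e}(P,E\otimes E)\to\Hom_{A^e}(P,{}^\sigma\!E\otimes E),\\
(\theta h)(p)=xh(p)-h(\ts p)x-h(\td p),
\end{gather*}
where $x$ acts by the outer structure. Then $H^i(\Gamma)\cong H^{i+1}(E,E\otimes E)$ as $E$-bimodules. If $A$ is homologically smooth, the same is true of $E$.
\end{lem}
\begin{proof}
The complexes $E_1\otimes_AP$ and $P\otimes_AE_1$ both resolve $E_1$ and contain $P$. The quotient $(E_1\otimes_AP)/P=M\otimes_AP$ consists of projective bimodules. So $\id_P$ extends to a bimodule chain map $E_1\otimes_AP\to P\otimes_AE_1$ over $\id_{E_1}$. Writing the image of $x\otimes p$ as $\ts p\otimes x+\td p\otimes1$ gives a lifting.

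The map $P\otimes_AE\to E$ is a homotopy equivalence of complexes of left $A$-modules. Hence $E^\sigma\otimes_AP\otimes_AE$ and $E\otimes_AP\otimes_AE$ are projective resolutions of the first two terms of \eqref{eq:ses}. The formula
\[\psi(1\otimes p\otimes1)=x\otimes p\otimes1-1\otimes\ts p\otimes x-1\otimes\td p\otimes1\]
defines a chain map over $\rho$. Thus $\cone(\psi)$ is a projective resolution of $E$, and it is finite if $P$ is. Finally, $\theta=\Hom_{E^e}(\psi,E\otimes E)$.
\end{proof}

For the rest of this section, $A$ is homologically smooth and $P$ is finite. Put
\[\omega_\sigma=\omega\otimes_AN=\Hom_{A^e}(P,{}^\sigma\!A\otimes A).\]
This is the bimodule dual of the finite resolution $M\otimes_AP$ of $M$. There are two morphisms of bimodule complexes
\begin{align*}
\alpha\colon\omega&\to\omega_\sigma\otimes_AM,& h&\mapsto(\sigma\otimes\id)h,\\
\beta\colon\omega&\to M\otimes_A\omega_\sigma,& h&\mapsto h\ts.
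\end{align*}
Note that $\alpha=\omega\otimes\eta$.

\begin{lem}\label{lem:beta}
The map $\beta$ is a quasi-isomorphism if and only if $\sigma$ is a homological epimorphism.
\end{lem}
\begin{proof}
The morphism $\vep$ is represented by
\begin{equation}\label{eq:eps}
M\otimes_AP\otimes_AN\to P,\qquad a\otimes p\otimes a'\mapsto a\ts(p)a'.
\end{equation}
This is a map of bounded complexes of finitely generated projective bimodules, and $\beta$ is its dual.
\end{proof}

\begin{thm}\label{thm:filtration}
The complex $\Gamma$ has an exhaustive increasing filtration by complexes of $E$-$A$-bimodules $\Gamma_j$, and one by complexes of $A$-$E$-bimodules $\Gamma'_j$, such that
\begin{align*}
\Gamma_0&=E\otimes_A\omega_\sigma,&\Gamma_{j+1}/\Gamma_j&\cong E\otimes_A\cone(\alpha)\otimes_AM^j,\\
\Gamma'_0&=\omega_\sigma\otimes_AE,&\Gamma'_{j+1}/\Gamma'_j&\cong M^j\otimes_A\cone(\beta)\otimes_AE.
\end{align*}
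If $\alpha$ is a quasi-isomorphism, so is $\Gamma_0\to\Gamma$. If $\beta$ is a quasi-isomorphism, so is $\Gamma'_0\to\Gamma$.
\end{thm}
\begin{proof}
Let $\Gamma_j$ and $\Gamma'_j$ be the cones of the restrictions
\begin{align*}
\theta&\colon\Hom_{A^e}(P,E_{j-1}\otimes E)\to\Hom_{A^e}(P,{}^\sigma\!E_j\otimes E),\\
\theta&\colon\Hom_{A^e}(P,E\otimes E_{j-1})\to\Hom_{A^e}(P,{}^\sigma\!E\otimes E_j).
\end{align*}
On the successive quotients of the first filtration, only the term $xh(p)$ of $\theta$ survives. It sends $ax^j$ to $\sigma(a)x^{j+1}$ in the first factor. On those of the second, only $-h(\ts p)x$ survives. Together with \eqref{eq:omega}, this identifies the quotients.

If $\cone(\alpha)$ is acyclic, it is contractible as a complex of left modules, being bounded with projective terms. Since $M^j$ is free on the left, $\Gamma_{j+1}/\Gamma_j$ is acyclic. If $\cone(\beta)$ is acyclic, it is contractible as a complex of bimodules, so $\Gamma'_{j+1}/\Gamma'_j$ is acyclic.
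\end{proof}

\section{Ore extensions preserve and reflect duality}\label{sec:main}

Call $(A,\sigma)$ \emph{$d$-admissible} if condition (1) of Theorem \ref{Thm1} holds. That is, $A$ is homologically smooth and $\omega_\sigma\simeq V[-d]$ with $V$ invertible. If $\sigma$ is an automorphism, then $N$ is invertible, and this just says that $A$ has Van den Bergh duality of dimension $d$. We write $\Omega=H^{d+1}(E,E\otimes E)$.

\begin{lem}\label{lem:invertible}
Let $V$ be an $A$-bimodule which is finitely generated projective on the left. Let $V\to W$ be an $A$-bimodule map to an $E$-bimodule, and suppose that the induced maps $E\otimes_AV\to W\leftarrow V\otimes_AE$ are bijective. Then $V$ is invertible if and only if $W$ is.
\end{lem}
\begin{proof}
By Morita theory, $V$ is invertible if and only if the maps
\[A\to\Hom_A(V,V),\qquad V\otimes_A\Hom_A(V,A)\to A\]
are bijective. The same criterion applies to $W$, which is finitely generated projective on the left. We have
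\begin{gather*}
\Hom_A(V,V)\otimes_AE=\Hom_A(V,W)=\Hom_E(W,W),\\
V\otimes_A\Hom_A(V,A)\otimes_AE=V\otimes_A\Hom_E(W,E)=W\otimes_E\Hom_E(W,E).
\end{gather*}
So the faithfully exact functor $-\otimes_AE$ carries the two maps for $V$ to the two maps for $W$.
\end{proof}

\begin{prop}\label{prop:ascent}
If $(A,\sigma)$ is $d$-admissible, then $\alpha$ and $\beta$ are quasi-isomorphisms. For every $\delta$, the algebra $E$ has Van den Bergh duality of dimension $d+1$, and $E\otimes_AV\cong\Omega\cong V\otimes_AE$.
\end{prop}
\begin{proof}
Dualize $\omega_\sigma\simeq V[-d]$. By Lemma \ref{lem:dual}(1), $M\simeq V^{-1}\otimes_A\omega[d]$, so
\begin{equation}\label{eq:VM}
\omega\simeq V\otimes_AM[-d].
\end{equation}
Tensoring with $N$ gives $V\simeq V\otimes_AM\Lo_AN$, whence $M\Lo_AN\simeq A$. Under this isomorphism $\vep$ becomes a surjective bimodule endomorphism of $A$, which is multiplication by a central unit. So $\vep$ is an isomorphism, and $\beta$ is a quasi-isomorphism by Lemma \ref{lem:beta}. By \eqref{eq:VM} and \eqref{eq:triangle},
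\[\cone(\alpha)\simeq V\otimes_AM\Lo_A\cone(\eta)[-d]\simeq0.\]
The remaining assertions follow from Lemma \ref{lem:cone}, Theorem \ref{thm:filtration} and Lemma \ref{lem:invertible}.
\end{proof}

\begin{prop}\label{prop:descent}
Let $A$ be homologically smooth, and let $E$ have Van den Bergh duality of dimension $d+1$. If $\alpha$ or $\beta$ is a quasi-isomorphism, then $(A,\sigma)$ is $d$-admissible.
\end{prop}
\begin{proof}
We first show that both maps are quasi-isomorphisms.

Suppose that $\alpha$ is one. Then $E\otimes_A\omega_\sigma\simeq\Omega[-d]$ as complexes of $E$-$A$-bimodules. By \eqref{eq:triangle},
\[\omega_\sigma\Lo_A\cone(\vep)\simeq\cone(\alpha)\Lo_AN[1]\simeq0.\]
Hence $\Omega\Lo_A\cone(\vep)\simeq0$, and so $E\Lo_A\cone(\vep)\simeq0$. Lemma \ref{lem:descent}(1), applied to the cone of \eqref{eq:eps}, shows that $\vep$ is an isomorphism. Thus $\beta$ is a quasi-isomorphism.

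Suppose that $\beta$ is one. Then $\omega_\sigma\otimes_AE\simeq\Omega[-d]$ as complexes of $A$-$E$-bimodules. Apply $\RHom_{A\otimes E^{\op}}(-,A\otimes E)$. The left side becomes $E\otimes_AM$, and the right side becomes $\Omega^{-1}\otimes_A\omega[d]$ by Lemma \ref{lem:dual}(1). So $E\otimes_A\omega\simeq\Omega\otimes_AM[-d]$, and \eqref{eq:triangle} gives
\[E\otimes_A\cone(\alpha)\simeq\Omega\Lo_AM\Lo_A\cone(\eta)[-d]\simeq0.\]
By Lemma \ref{lem:descent}(1), $\alpha$ is a quasi-isomorphism.

Now $\omega_\sigma\otimes_AE\simeq\Omega[-d]$ shows that $\omega_\sigma$ has a single cohomology module $V$, in degree $d$. Since also $E\otimes_A\omega_\sigma\simeq\Omega[-d]$, Lemma \ref{lem:descent}(2) shows that $V$ is finitely generated projective on the left. It is invertible by Lemma \ref{lem:invertible}.
\end{proof}

\begin{thm}\label{thm:criterion}
Conditions {\rm(1)--(4)} of Theorem \ref{Thm1} are equivalent. When they hold, the following are equivalent as well.
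\begin{enumerate}
\item[(i)] $V$ is free of rank one as a left module.
\item[(ii)] $A[x;\sigma]$ is twisted Calabi-Yau.
\item[(iii)] $A[x;\sigma,\delta]$ is twisted Calabi-Yau for every $\delta$.
\end{enumerate}
If moreover $A$ is a domain and $\sigma$ is injective, it is enough to require {\rm(iii)} for one $\delta$.
\end{thm}
\begin{proof}
Proposition \ref{prop:ascent} and Lemma \ref{lem:beta} show that (1) implies (3) and (4). Clearly (3) implies (2), and (4) implies (1) by Proposition \ref{prop:descent}.

Assume (2), and let $E=A[x;\sigma]$. The algebra maps $A\to E\to A$ make $A=A\Lo_AA$ a retract of $A\Lo_EA$ in the derived category of $A^e$. The latter is obtained by base change from a finite resolution of $E$, so it is perfect. Hence $A$ is homologically smooth. Take $P$ finite and $\td=0$. After applying $A\otimes_E-$, only the term $xh(p)$ of $\theta$ remains, so
\[A\otimes_E\Gamma=\omega_\sigma\oplus\bigoplus_{j\ge0}\cone(\alpha)\otimes_AM^j.\]
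The cohomology of this complex is the finitely generated left $A$-module $A\otimes_E\Omega$. As a complex of left modules, each $\cone(\alpha)\otimes_AM^j$ is a copy of $\cone(\alpha)$. So $\cone(\alpha)$ is acyclic, and Proposition \ref{prop:descent} gives (1).

The same calculation gives $V\cong A\otimes_E\Omega$, so (ii) implies (i). Since $\Omega\cong E\otimes_AV$ for every $\delta$, (i) implies (iii), and (iii) contains (ii).

Finally, let $A$ be a domain and $\sigma$ be injective. Then degrees in $E$ are additive. Suppose that $\Omega=Eg$ is free on $g$. Embed $V$ as a left summand of $A^r$, so that $\Omega\subseteq E^r$ and $V=\Omega\cap A^r$. If $0\ne eg\in V$, comparing degrees in each coordinate gives $e\in A$ and $g\in A^r$. Hence $V=Ag$.
\end{proof}

\begin{thm}\label{thm:two}
Let $A$ be homologically smooth. Any two of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem \ref{Thm2} imply the third, and the dimensions of $A$ and $E$ then differ by one. If $A$ is twisted Calabi-Yau, then $E$ is twisted Calabi-Yau if and only if $\sigma$ is bijective.
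\end{thm}
\begin{proof}
In view of Theorem \ref{thm:criterion}, we only have to show that (b) and (c) imply (a). Let $\omega\simeq U[-d]$ with $U$ invertible.

\emph{Step 1: $N$ is finitely generated projective on the left.}
Put $X^i=H^i(E\otimes_A\omega)$ and $Y^i=H^i(E\otimes_A\omega_\sigma)$. Then $X^d=E\otimes_AU$, and $X^i=0$ for $i\neq d$. Lemma \ref{lem:cone} gives an exact sequence of $E$-bimodules
\[\cdots\to H^i(E,E\otimes E)\to X^i\otimes_AE\to Y^i\otimes_AE\to H^{i+1}(E,E\otimes E)\to\cdots.\]
The image of $H^i(E,E\otimes E)$ in $X^i\otimes_AE=\bigoplus_jX^ix^j$ is finitely generated on the left, so it has bounded degree in $j$. It is also stable under right multiplication by $x$, so it is zero. For $i\ne d$ it follows that $\bigoplus_jY^ix^j\cong H^{i+1}(E,E\otimes E)$. This is finitely generated on the left, so $Y^i=0$. Thus $E$ has dimension $d+1$, and there is an exact sequence
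\begin{equation}\label{eq:XY}
0\to\bigoplus_jX^dx^j\to\bigoplus_jY^dx^j\to\Omega\to0.
\end{equation}
It splits over $E$ on the left, so $Y^d$ is projective. Factoring out right multiples of $x$ gives an exact sequence $X^d\to Y^d\to\Omega/\Omega x\to0$, so $Y^d$ is finitely generated. Since $\omega_\sigma\simeq U\otimes_AN[-d]$, Lemma \ref{lem:descent}(2) shows that $U\otimes_AN$ is finitely generated projective on the left. Hence so is $N$.

\emph{Step 2: $E$ is faithfully flat as a right $A$-module.}
The bimodule $N$ is also free of rank one on the right, with right dual $M$. Put $N^*=\Hom_A(N,A)$. Comparing the two parts of Lemma \ref{lem:dual} for $X=N$ gives
\begin{equation}\label{eq:frob}
M\otimes_AU\cong U\otimes_AN^*.
\end{equation}
So $M$ is projective on the right, and hence so is each $M^j$. Thus the filtration $(E_j)$ splits as a filtration of right modules. In particular $E_A$ is projective and has $A$ as a summand.

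\emph{Step 3: $\sigma$ is injective.}
Let $K=\Ker\sigma$. By flatness, $M\otimes_AK\cong A\sigma(K)=0$. So $M^j\otimes_AK=0$ for $j\ge1$, and $E\otimes_AK\cong K$ as a left $A$-module. Using $Y^d=E\otimes_AU\otimes_AN$ and \eqref{eq:frob}, we obtain
\begin{align*}
\Hom_E(Y^d,E\otimes_AK)&\cong\Hom_A(U\otimes_AN,K)\cong N^*\otimes_AU^{-1}\otimes_AK\\
&\cong U^{-1}\otimes_AM\otimes_AK=0.
\end{align*}
By \eqref{eq:XY}, $\Hom_E(\Omega,E\otimes_AK)=0$. Since $\Omega$ is a generator, $K=0$.

\emph{Step 4: $\sigma$ is surjective.}
Let $L$ be the cokernel of the injective map $\eta$. By Theorem \ref{thm:filtration} and Step 2, each $\Gamma_{j+1}/\Gamma_j$ has cohomology only in degree $d$, where it is the left module $E\otimes_AU\otimes_AL$. The complex $\Gamma_0$ also has cohomology only in degree $d$. So the modules $H^d(\Gamma_j)$ form an increasing chain of left submodules with union $\Omega$, and all the successive quotients are $E\otimes_AU\otimes_AL$. As $\Omega$ is finitely generated, these quotients vanish. By Step 2, $L=0$.
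\end{proof}

We turn to the Nakayama automorphism. Suppose that $(A,\sigma)$ is $d$-admissible and that
\begin{equation}\label{eq:tau}
H^d(A,A\otimes A)\cong A^\nu,\qquad\nu=\tau\sigma\text{ for an automorphism }\tau.
\end{equation}
By \eqref{eq:VM} and $M\Lo_AN\simeq A$, this is equivalent to $V\cong A^\tau$. It holds with $\tau=\nu\sigma^{-1}$ whenever $A$ is $\nu$-twisted Calabi-Yau and $\sigma$ is bijective.

Let $P$ be any projective bimodule resolution of $A$. We write $y=y'\otimes y''$ for a tensor, with the summation understood. A \emph{volume pair} $(f,\pi)$ consists of a cocycle $f\colon P_d\to A\otimes A$ whose class corresponds to $1$ under an isomorphism \eqref{eq:tau}, and a cycle $\pi=\sum_ic_i\otimes p_i\in A^\nu\otimes_{A^e}P_d$ with
\begin{equation}\label{eq:normal}
\sum_if(p_i)''\,c_i\,\nu(f(p_i)')=1.
\end{equation}
Volume pairs exist. For finite $P$ we have $A^\nu\otimes_{A^e}P=\Hom_{A^e}(\omega,A^\nu)$, and we take for $\pi$ a quasi-isomorphism $\omega\to A^\nu[-d]$ sending $[f]$ to $1$. A homotopy equivalence transports the pair to any other $P$. When $A$ is twisted Calabi-Yau, $[\pi]$ is the fundamental class of \cite{La}. The idea of evaluating on this class is taken from \cite{GK}, where it is used for $\sigma=\nu$ and $\delta=0$.

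\begin{thm}\label{thm:nakayama}
Let $(A,\sigma)$ be $d$-admissible and satisfy \eqref{eq:tau}. Choose a volume pair $(f,\pi)$ and a lifting $(\ts,\td)$. Then $E$ has a Nakayama automorphism $\nu'$ with $\nu'|_A=\tau$ and $\nu'(x)=ux+b$, where
\begin{align*}
u&=\sum_if(\ts p_i)''\,\sigma\big(c_i\tau(f(\ts p_i)')\big),\\
b&=\sum_i\Big(f(\ts p_i)''\,\delta\big(c_i\tau(f(\ts p_i)')\big)+f(\td p_i)''c_i\tau(f(\td p_i)')-f(p_i)''c_i\,\tau\delta(f(p_i)')\Big).
\end{align*}
The element $u$ is invertible.
\end{thm}
\begin{proof}
Let $g\in V$ be the class of $(\sigma\otimes\id)f$. It is the element $1\otimes1$ of $V=A^\nu\otimes_AN\cong A^\tau$. So $g$ is a free left generator of $V$, and $ga=\tau(a)g$. By Proposition \ref{prop:ascent}, the composite
\[E\otimes_AV=H^d(A,{}^\sigma\!A\otimes E)\to H^d(A,{}^\sigma\!E\otimes E)\to\Omega\]
is bijective. The last arrow is the connecting map of \eqref{eq:ses}, so it does not depend on $P$, and it kills $[\theta f]$. Define $\nu'$ by $ge=\nu'(e)g$ in $\Omega$. Then $\Omega\cong E^{\nu'}$ and $\nu'|_A=\tau$.

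From $xa=\sigma(a)x+\delta(a)$ we get $\theta f=((\sigma\otimes\id)f)\cdot x-h$, where the dot is the inner action and
\[h(p)=f(\ts p)'\otimes f(\ts p)''x+f(\td p)-(\delta\otimes\id)f(p).\]
Thus $h$ is a cocycle with values in ${}^\sigma\!A\otimes E$, and $[h]=gx=\nu'(x)g$.

For a cochain $k\colon P_d\to{}^\sigma\!A\otimes E$, put
\[\langle k,c\otimes p\rangle=k(p)''\,c\,\tau(k(p)')\in E.\]
This is well defined on $A^\nu\otimes_{A^e}P_d$ because $\tau\sigma=\nu$, and it is left $E$-linear in $k$. Since $\pi$ is a cycle, $\langle-,\pi\rangle$ vanishes on coboundaries. It sends $g$ to $1$ by \eqref{eq:normal}. Hence $\nu'(x)=\langle h,\pi\rangle$, which is the formula in Theorem \ref{Thm3}. Moving $x$ to the right gives the expressions for $u$ and $b$.

Finally, reducing $[h]=(ux+b)\otimes g$ modulo $E_0\otimes_AV$ gives $[\beta f]=u\otimes g$ in $M\otimes_AV$. As $\beta$ is a quasi-isomorphism and $[f]$ is a free left generator, $u$ freely generates ${}_AA$. So $u$ is invertible.
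\end{proof}

\begin{rk}
Applying $\nu'$ to $xa=\sigma(a)x+\delta(a)$ gives $u\,\sigma\tau(a)=\nu(a)u$. If $\sigma$ is bijective, composing $\nu'$ with conjugation by $\sigma^{-1}(u)$ therefore gives a Nakayama automorphism which restricts to $\sigma^{-1}\nu$. This is the normalization used in \cite{LWW}.
\end{rk}

\begin{cor}
Let $A$ be a homologically smooth domain and $\sigma$ an automorphism. Then $E$ is Calabi-Yau of dimension $d+1$ if and only if $A$ is $\sigma$-twisted Calabi-Yau of dimension $d$ and some volume pair for $\nu=\sigma$ gives $u=1$ and $b=0$.
\end{cor}
\begin{proof}
Sufficiency is immediate from Theorem \ref{thm:nakayama}. Conversely, a central free generator $g$ of $\Omega$ freely generates $V$, by the last paragraph of the proof of Theorem \ref{thm:criterion}. Choose $f$ with $[\alpha f]=g\otimes1$. Then $\nu=\sigma$, and the automorphism $\nu'$ in Theorem \ref{thm:nakayama} is the identity.
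\end{proof}

\section{Applications}\label{sec:app}

From now on $\kk$ is a field. We shall use the following case of Keller's theorem on Calabi-Yau completions \cite[Theorem 4.8]{Ke}.
\begin{itemize}
\item[(K)] Let $B$ be homologically smooth, with $H^i(B,B\otimes B)=0$ for $i\ne n$. If $\Theta=H^n(B,B\otimes B)$ is flat on one side, then the tensor algebra $T_B(\Theta)$ is Calabi-Yau of dimension $n+1$.
\end{itemize}
Flatness ensures that $T_B(\Theta)$ agrees with the derived tensor algebra used in \cite{Ke}.

\subsection{Artin-Schelter regular algebras}
Let $A$ be a connected graded Artin-Schelter regular algebra of dimension $d$. It is graded $\nu$-twisted Calabi-Yau \cite[Lemma 1.2]{RRZ}. The last term $P_d$ of its minimal bimodule resolution is free on one element $w$. The cocycle $f(w)=1\otimes1$ spans the lowest degree of $H^d(A,A\otimes A)$, and $(f,1\otimes w)$ is a volume pair. So Theorem \ref{thm:nakayama} takes the following form.

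\begin{prop}
Let $\sigma$ be an automorphism and $\delta$ a $\sigma$-derivation of $A$, neither assumed homogeneous. Write $\ts(w)=\sum_is_iwt_i$ and $\td(w)=\sum_jl_jwr_j$. Then $\nu'|_A=\nu\sigma^{-1}$ and
\[\nu'(x)=\sum_it_i\,x\,\nu\sigma^{-1}(s_i)+\sum_jr_j\,\nu\sigma^{-1}(l_j).\]
\end{prop}

For a graded Ore extension the lifting may be chosen homogeneous. The first sum is then $\lambda x$, where $\lambda$ is the scalar by which $\sigma$ acts on $\Tor^A_d(\kk,\kk)$. Thus the second sum extends the $\sigma$-divergence of \cite{SG} to algebras which need not be Koszul or generated in degree one.

\subsection{A Calabi-Yau extension of an algebra without duality}

\begin{prop}
In characteristic zero, there is a $2$-admissible pair $(A,\sigma)$ such that $\sigma$ is not surjective, $A$ does not have Van den Bergh duality, and $A[x;\sigma]$ is Calabi-Yau.
\end{prop}
\begin{proof}
Let $R=\kk[t][(t+n)^{-1}\mid n\ge0]$ and $s(t)=t+1$. Then $t^{-1}\notin s(R)$. The algebra $R$ has the free resolution $RwR\to R\otimes R$, with $w\mapsto t\otimes1-1\otimes t$. Thus it is Calabi-Yau of dimension one. The lifting of $s$ may be taken to fix both free generators. Then \eqref{eq:eps} is an isomorphism of complexes, so $s$ is a homological epimorphism.

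Let $B=R[y;s]$. By Theorem \ref{thm:filtration}, $H^*(B,B\otimes B)$ is concentrated in degree $2$, where it is ${}^s\!R\otimes_RB$. This is a free right $B$-module on the class $g$ of the cocycle $f(w)=1\otimes1$, and $rg=gs(r)$ for $r\in R$. Since $(\theta f)(w)=y\otimes1-1\otimes y$, we also have $yg=gy$. Hence $H^2(B,B\otimes B)\cong{}^\sigma\!B$, where $\sigma$ extends $s$ and fixes $y$. As $B^\sigma\cong R^s\otimes_RB$,
\[B^\sigma\Lo_B{}^\sigma\!B\simeq R^s\Lo_R{}^s\!R\otimes_RB\simeq B.\]
So $\sigma$ is a homological epimorphism.

Now take $A=B^{\op}$. Then $\omega\simeq A^\sigma[-2]$ and $\omega_\sigma\simeq A[-2]$, so $(A,\sigma)$ is $2$-admissible. The bimodule $A^\sigma$ is not invertible, because $\sigma$ is not surjective. By (K), $A[x;\sigma]=T_A(A^\sigma)$ is Calabi-Yau.
\end{proof}

Thus (c) implies neither (a) nor (b), and Theorem \ref{Thm1} applies to pairs which satisfy neither hypothesis of the theorem of Liu, Wang and Wu.

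\subsection{Two obstructions to descent}
Smoothness does not descend. Let $A=\kk[t]/(t^2)$, $\sigma(t)=-t$ and $\delta(t)=1$. The assignments $t\mapsto e_{12}$, $x\mapsto e_{21}+ze_{12}$ define a homomorphism $E\to M_2(\kk[z])$ with $x^2\mapsto z$. It carries the $\kk[x^2]$-basis $1,t,x,tx$ to a $\kk[z]$-basis. So $E$ is Calabi-Yau and $\sigma$ is bijective, whereas $A$ has infinite global dimension.

Freeness of the dualizing bimodule does not descend either.

\begin{prop}
There is an $\mathbb R$-algebra $A$ with Van den Bergh duality, and a derivation $\delta$, such that $A[x;\delta]$ is twisted Calabi-Yau and $A$ is not.
\end{prop}
\begin{proof}
Let $R=\mathbb R[t_1,t_2,t_3][(t_1^2+t_2^2+t_3^2)^{-1}]$, $\partial=\partial/\partial t_2$ and $S=R[x;\partial]$. Let $v$ be the column $(t_1,t_2,t_3)^T$. Consider the full idempotents
\[p=1-vv^T/(v^Tv),\qquad q=\diag(1,1,0)\]
of $M_3(R)$. The modules of rows $R^3p$ and $R^3q$ are not isomorphic, since an isomorphism would trivialize the tangent bundle of the $2$-sphere.

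Over $S$ we use a commutator argument of the kind familiar from Weyl algebras \cite{St}. The left ideal $S(t_1+xt_3)+St_2$ contains $[t_1+xt_3,t_2]=t_3$, hence also $t_1$, so it equals $S$. Elementary row operations therefore take $v$ to $(t_1+xt_3,t_2,t_3)^T$, then to $(t_1+xt_3,t_2,1)^T$, and then to $(0,0,1)^T$. Thus $S^3p=\{r\in S^3\mid rv=0\}\cong S^3q$.

Let $\phi$ exchange the factors of the Calabi-Yau algebra $C=M_3(R)\times M_3(R)$. Put $H=C[y;\phi]$ and $H'=H[x;\partial]$, where $\partial(y)=0$. By Theorem \ref{thm:nakayama}, both are twisted Calabi-Yau, with Nakayama automorphisms restricting to $\phi$ on $C$. Put $e=(p,q)$, $e'=(q,p)$ and $A=eHe$. Comparing leading terms shows that $E=eH'e$ is the Ore extension of $A$ in the variable $exe$, with derivation $\delta(a)=e\partial(a)e$.

By Morita invariance, $A$ and $E$ have Van den Bergh duality, with dualizing bimodules $eHe'$ and $eH'e'$. The second is free of rank one on the left, because $H'e'\cong H'e$. If the first were, then $He'\cong He$. Setting $y=0$ would give $R^3p\cong R^3q$, a contradiction.
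\end{proof}

\subsection{A Calabi-Yau extension whose associated graded algebra has no duality}
The last example shows that the condition on $\sigma$ in Theorem \ref{Thm1}(4) cannot be omitted. We shall use the standard exact sequence
\begin{equation}\label{eq:tensor}
0\to T\otimes_DX\otimes_DT\to T\otimes_DT\to T\to0,\qquad T=T_D(X).
\end{equation}
It shows that $T$ is homologically smooth whenever $D$ is and the bimodule $X$ is right flat with a finite resolution.

\begin{thm}
There is a homologically smooth $\mathbb R$-algebra $A$ and an Ore extension $A[x;\sigma,\delta]$ which is Calabi-Yau of dimension $3$, such that $A[x;\sigma]$ does not have Van den Bergh duality.
\end{thm}
\begin{proof}
\emph{Step 1: a localized free algebra.}
Let $\kk=\mathbb R$. Let $R$ be obtained from $\kk\langle a,b\rangle$ by universally inverting $ab$, $a+n$ and $b+n$ for all integers $n\ge1$. Derivations extend uniquely to $R$, so $R$ has a free resolution
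\[0\to R\otimes\kk^2\otimes R\to R\otimes R\to R\to0.\]
Define $s(a)=a+1$ and $s(b)=b+1$. The lifting of $s$ may again be taken to fix the free generators, so $s$ is a homological epimorphism.

Put $a'=b(ab)^{-1}$ and $p=1-a'a$. Then $aa'=1$, $p^2=p$, $ap=pa'=0$ and $s(p)=0$. Letting $2b$ and $2a$ act on $\ell^2(\mathbb N)$ as the shift and its adjoint shows that $p\ne0$. Moreover, $R$ has no nonzero finite-dimensional right ideal $I$. Indeed, the resolution shows both that $I$ would be projective and that
\[\dim\Hom(I,I)-\dim\Ext^1(I,I)=-(\dim I)^2.\]

\emph{Step 2: an auxiliary Ore extension.}
Let $S=R[x;s]$ and $z=ax$. Adjoin a variable $y$ commuting with $z$ to obtain
\[B=T_S(S\otimes_{\kk[z]}S).\]
Let $C=T_R\big((R\otimes R)\oplus(Rp\otimes R)\big)$, with generators $y=1\otimes1$ and $y_1=p\otimes1$. It is homologically smooth, and projective as a right $R$-module. Then $B=C[x;\sigma,\delta]$, where
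\[\sigma|_R=s,\quad\delta(R)=0,\quad\sigma(y)=a'ya,\quad\delta(y)=y_1,\quad\sigma(y_1)=\delta(y_1)=0.\]
Indeed, the relation $xy=a'yax+y_1$ is equivalent to the two relations $zy=yz$ and $y_1=pxy$, and then $xy_1=0$ follows from $xp=0$.

For $j\ge1$ we have $z^j=au_jx^j$ and $pxz^{j-1}=pu_jx^j$, where $u_j=s(a)\cdots s^{j-1}(a)$ is a unit. The map $C\oplus Cp\to C$, $(c,c')\mapsto ca+c'$, is bijective. So multiplication gives
\begin{equation}\label{eq:zbasis}
(C\oplus Cpx)\otimes\kk[z]\cong B.
\end{equation}
Likewise $S$ is right free over $\kk[z]$, and hence $B$ is right free over $S$.

\emph{Step 3: the cohomology of $B$.}
For a left $R$-module $L$, the groups $H^*(R,{}^s\!L\otimes C)$ are computed by
\[L\otimes C\to(L\otimes C)^2,\qquad m\mapsto\big((a+1)m-ma,\ (b+1)m-mb\big).\]
This map is injective. For if $m$ is in its kernel, the least subspace $I\subseteq C$ with $m\in L\otimes I$ is finite-dimensional and stable under right multiplication by $a$ and $b$. It is then a submodule of the projective module $C_R$, so it is zero by Step 1.

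It follows that $\Lambda_2=H^1(R,{}^sC\otimes C)$ is a right flat $C$-bimodule with a finite resolution. It has two generators $a^*,b^*$ and the single relation
\[\kappa\coloneqq aa^*-a^*(a+1)+bb^*-b^*(b+1)=0.\]
By Theorem \ref{thm:filtration} for $S$, and because $B=C\otimes_RS$, the cohomology $H^*(S,B\otimes B)$ is $\Lambda_2\otimes_CB$, placed in degree $2$. By \eqref{eq:zbasis}, $H^*(\kk[z],B\otimes B)$ is $B\otimes_{\kk[z]}B$, placed in degree $1$. Dualizing \eqref{eq:tensor} for $B$ over $S$, we find that $H^*(B,B\otimes B)$ is a single bimodule $\Theta$ in degree $2$, with an exact sequence
\begin{equation}\label{eq:Theta}
0\to B\otimes_{\kk[z]}B\to\Theta\to\Lambda_2\otimes_CB\to0.
\end{equation}

The free resolution of $B$ obtained from \eqref{eq:tensor} and Lemma \ref{lem:cone} is the one attached to the generators $a,b,x,y$ and the relations
\[xa-(a+1)x,\qquad xb-(b+1)x,\qquad axy-yax.\]
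Let $a^*,b^*,y^*\in\Theta$ be the classes dual to these relations. In \eqref{eq:Theta}, $y^*$ generates the submodule, and $a^*,b^*$ lift the generators of $\Lambda_2$. Differentiating the relations with respect to $a,b,y,x$ gives, in $\Theta$,
\begin{equation}\label{eq:relations}
x(a^*-[y,y^*])=a^*x,\quad xb^*=b^*x,\quad zy^*=y^*z,\quad\kappa+[y,y^*]a=0.
\end{equation}

\emph{Step 4: the Calabi-Yau completion is an Ore extension.}
Put
\[\Lambda_1=(C\oplus Cpx)y^*C,\qquad\Lambda=\Lambda_1+Ca^*C+Cb^*C\subseteq\Theta.\]
By \eqref{eq:zbasis}, $\Lambda_1$ is a finitely generated projective $C$-bimodule, and $\Lambda_1\otimes_CB=B\otimes_{\kk[z]}B$. The last relation in \eqref{eq:relations} gives a surjection $\Lambda_2\to\Lambda/\Lambda_1$. Its composite with the map to $\Lambda_2\otimes_CB$ is injective, so $\Lambda/\Lambda_1\cong\Lambda_2$. Thus $\Lambda$ is right flat with a finite resolution, and $\Lambda\otimes_CB\cong\Theta$ by \eqref{eq:Theta}.

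The elements $\lambda\in\Lambda$ with $x\lambda\in\Lambda+\Lambda x$ form a $C$-subbimodule. It contains $y^*$, since $xy^*=a'y^*ax+pxy^*$. It contains $pxy^*$, since $xp=0$. By \eqref{eq:relations}, it also contains $b^*$ and $a^*-[y,y^*]$. So it is all of $\Lambda$.

Let $A=T_C(\Lambda)$ and $E=T_B(\Theta)$. Then $E=A\otimes_CB=\bigoplus_jAx^j$ and $xA\subseteq A+Ax$. Hence $E=A[x;\sigma,\delta]$, where $\sigma$ and $\delta$ extend the maps of Step 2 and preserve tensor degree. The algebra $A$ is homologically smooth by \eqref{eq:tensor}. Since $\Theta$ is right flat, $E$ is Calabi-Yau of dimension $3$ by (K).

Finally, consider the projection $A\to C$, and its composite with the endomorphism of $C$ that fixes $R$ and $y$ and kills $y_1$. These two homomorphisms agree on $\sigma(A)$, and they are different because $p\neq0$. So $\sigma$ is not a ring epimorphism. By Theorem \ref{thm:criterion}, $A[x;\sigma]$ does not have Van den Bergh duality.
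\end{proof}

\end{document}
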